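# Finite generation over the Steenrod algebra for connected covers and Postnikov pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellana, Crespo and Scherer asked whether mod $p$ cohomology is finitely generated as an algebra over the Steenrod algebra for connected covers of finite complexes, and for finite Postnikov pieces. We settle both questions at every prime. The answer is yes for all connected covers of a simply connected finite complex, and more generally of a simply connected space of finite type with Noetherian cohomology. The answer is no for Postnikov pieces, even highly connected ones with two finite homotopy groups. However, it becomes yes up to $F$-isomorphism, which answers a question of Powell.

## 1. Introduction

Fix a prime $p$. Write $k=\mathbb F_p$, $H^*=H^*(-;k)$, $K_q=K(\mathbb Z/p,q)$, and $\mathcal A$ for the Steenrod algebra. An unstable algebra is *$\mathcal A$-finitely generated* if finitely many elements generate it under sums, products and Steenrod operations. For a connected unstable algebra $K$, this means that the module of indecomposables $QK$ is finitely generated over $\mathcal A$.

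A *Postnikov piece* is a connected space with finitely many nonzero homotopy groups. We write $X[n]$ for the $n$-th Postnikov section of $X$ and $X\langle n\rangle$ for its $n$-connected cover.

### The problem and previous results

In search of analogues of the Evens–Venkov theorem, and following a question of McGibbon and Møller [McM], Castellana, Crespo and Scherer asked the following [CCS2, Introduction].

1. Is the cohomology of a connected cover of a finite complex $\mathcal A$-finitely generated?
2. Is the cohomology of a Postnikov piece of finite type $\mathcal A$-finitely generated?

In Question 1 the fundamental group must be restricted, as the universal cover of $S^1\vee S^2$ shows.

To my knowledge, the best previous results are these.

* Both answers are positive for $H$-spaces [CCS1, CCS2].
* Question 1 has a positive answer for the first nontrivial cover, that is, for $X\langle n\rangle$ with $X$ $(n-1)$-connected and $n\ge2$. The same conclusion holds for $(B\Gamma)\langle4\rangle$ when $\Gamma$ is a simply connected compact Lie group [CCS3]. These proofs use that the fibre of the cover is an Eilenberg–Mac Lane space.
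* Powell [P] characterized $\mathcal A$-finite generation up to nilpotents. He established it for algebras of finite transcendence degree, under a weak finiteness condition, and for Hopf algebras with polynomial growth function. He records as open the question of which two-stage Postnikov systems have this weaker property.

### New results

**Theorem A.** *Let $B\to P$ be a map from a connected space to a simply connected space, with homotopy fibre $W$. Suppose that $H^*B$ is Noetherian and $H^*\Omega P$ is $\mathcal A$-finitely generated. Then the restriction*
$$QH^*W\longrightarrow QH^*\Omega P$$
*has finite-dimensional kernel and cokernel. In particular, $H^*W$ is $\mathcal A$-finitely generated.*

**Corollary.** *Let $X$ be simply connected, with finitely generated homotopy groups and Noetherian mod $p$ cohomology. Then $H^*(X\langle n\rangle)$ is $\mathcal A$-finitely generated for every $n$.*

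This answers Question 1 for all simply connected finite complexes, and hence for all finite complexes with finite fundamental group. It also applies to every connected cover of the classifying space of a connected compact Lie group.

**Theorem B.** *Let $n\ge3$ be odd, and let $X_n$ be the homotopy fibre of*
$$\iota\cdot\beta\iota'\colon K_n\times K_n\longrightarrow K_{2n+1},$$
*where $\iota,\iota'$ are the fundamental classes. Then $H^*X_n$ is not $\mathcal A$-finitely generated.*

The only nonzero homotopy groups of $X_n$ are $\pi_n=(\mathbb Z/p)^2$ and $\pi_{2n}=\mathbb Z/p$. So Question 2 has a negative answer at every prime, whatever connectivity is assumed.

**Theorem C.** *Let $X$ be a Postnikov piece. Suppose that $X$ is nilpotent with finitely generated homotopy groups, or that all its homotopy groups are finite. Then there is an $\mathcal A$-finitely generated unstable subalgebra $S\subset H^*X$ such that every homogeneous $x\in H^*X$ has a power $x^{p^j}$ in $S$.*

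*In the nilpotent case there is also an integer $r$ with the following property. For every elementary abelian $p$-group $V$, two maps $BV\to X$ are homotopic as soon as they are homotopic on every subgroup of rank at most $r$.*

This answers Powell's question for these spaces, with any number of stages.

### Method

The starting point is the key idea of [CCS3]: a splitting of a space of maps out of $B\mathbb Z/p$ computes Lannes' functor $T$, and so bounds the size of a cohomology algebra. We apply it to the quotient of $H^*\Omega P$ by the ideal generated by the image of $\widetilde H^*W$, and find that this quotient is finite-dimensional. A comodule argument then makes the Serre spectral sequence Noetherian, with no need for transgressive generators. This step is in the spirit of Evens [E] and Broto–Henn [BH].

For Theorem B we use the same mapping space as an obstruction. It has a retract whose cohomology is governed by modular vector invariants, which need generators of unbounded degree, as Richman discovered [R].

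Theorem C combines polynomial cochains with the restriction theorem of Blatter, Draisma and Rupniewski [BDR].

## 2. Results that we use

Put $C=B\mathbb Z/p$. A space is *$p$-finite* if it has finitely many components, each a Postnikov piece whose homotopy groups are finite $p$-groups. If $Y$ is $p$-finite, so is $\operatorname{map}(C,Y)$. An unstable module is *locally finite* if each element generates a finite-dimensional submodule. A superscript $+$ denotes an augmentation ideal.

**(F1)** Submodules of finitely generated unstable modules are finitely generated [S, Theorem 1.8.1].

**(F2)** Lannes' functor $T$ is exact, commutes with colimits and tensor products, and preserves unstable algebras. There is a natural splitting $TM=M\oplus\overline TM$, and $\overline TM=0$ if and only if $M$ is locally finite [L], [S, Chapters 3 and 6].

**(F3)** For $p$-finite $Y$, the natural map $TH^*Y\to H^*\operatorname{map}(C,Y)$ is an isomorphism [L, DS].

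**(F4)** For a connected unstable algebra $K$, let $T_cK=TK\otimes_{(TK)^0}k$ be the component of $TK$ at the trivial homomorphism $K\to H^*C$. If $K$ is Noetherian, the natural map $K\to T_cK$ is an isomorphism [DW, Theorem 3.2].

**(F5)** If an $H$-space is a Postnikov piece with finitely generated homotopy groups, its cohomology is $\mathcal A$-finitely generated [CCS1], [CCS2, Corollary 3.8 of the arXiv version].

The Corollary follows from Theorem A applied to $X\to X[n]$, together with (F5) for $\Omega(X[n])$. The further results needed for Theorem C are stated in Section 5.

## 3. Proof of Theorem A

Put $G=\Omega P$. We use functorial models in which loop spaces are groups and $W\to B$ is a principal right $G$-bundle. Let $i\colon G\to W$ be the fibre inclusion, and set
$$H=H^*G,\qquad R=\operatorname{im}(i^*)\subset H,\qquad L=H/R^+H.$$
Then $H$ is a connected Hopf algebra, and $R$ and $L$ are unstable algebras. Since $i$ is equivariant, the coproduct of $H$ satisfies $\Delta(R)\subset R\otimes H$.

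The algebras $H$ and $H^*B$ are finite-dimensional in each degree. The bar and Serre spectral sequences give the same for $H^*P$ and $H^*W$.

### 3.1. The quotient $L$ is finite

**Proposition 3.1.** *The algebra $L$ is finite-dimensional.*

*Proof.* We show that $TL\cong L$.

*Step 1: approximation by $p$-finite spaces.* Let $B_m$ and $P_m$ be the $m$-th Postnikov sections of the $m$-th stages of the Bousfield–Kan $k$-towers of $B$ and $P$. These spaces are connected and $p$-finite, $P_m$ is simply connected, and
$$\operatorname{colim}H^*B_m=H^*B,\qquad \operatorname{colim}H^*P_m=H^*P$$
[BK, I.6 and III.6].

Put $G_m=\Omega P_m$, and let $W_m$ be the homotopy fibre of $B_m\to P_m$. These spaces are $p$-finite too. Differential Tor commutes with filtered colimits and preserves quasi-isomorphisms, so the Eilenberg–Moore theorem gives
$$\operatorname{colim}H^*G_m=H,\qquad \operatorname{colim}H^*W_m=H^*W.$$

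Put $D_m=\operatorname{map}_*(C,G_m)$ and $N=\operatorname{colim}H^*D_m$. The constant map gives $N$ an augmentation. Consider
$$\varphi_m\colon W_m\times D_m\to\operatorname{map}(C,W_m),\qquad (w,d)\mapsto\bigl(c\mapsto w\cdot d(c)\bigr).$$
The same formula gives an equivalence $G_m\times D_m\to\operatorname{map}(C,G_m)$. By (F2) and (F3), we obtain a commutative square of augmented algebras
$$
\begin{array}{ccc}
TH^*W&\xrightarrow{\ \Phi\ }&H^*W\otimes N\\
{\scriptstyle Ti^*}\big\downarrow&&\big\downarrow{\scriptstyle i^*\otimes1}\\
TH&\xrightarrow{\ \Psi\ }&H\otimes N
\end{array}
$$
in which $\Psi$ is an isomorphism.

*Step 2: $\Phi$ is surjective.* Let $M_m\subset\operatorname{map}(C,B_m)$ be the component of the constant maps. Let $M'_m$ be its preimage in $\operatorname{map}(C,W_m)$, which is a union of components.

Pull back the fibration $M'_m\to M_m$ along the inclusion of constant maps $B_m\to M_m$. The result is the space of maps from $C$ into a single fibre of $W_m\to B_m$. Because this bundle is principal, $\varphi_m$ identifies that space with $W_m\times D_m$. So we have a pullback square
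$$
\begin{array}{ccc}
W_m\times D_m&\longrightarrow&M'_m\\
\big\downarrow&&\big\downarrow\\
B_m&\longrightarrow&M_m.
\end{array}
$$
By (F3) and (F4), the map $\operatorname{colim}H^*M_m=T_cH^*B\to H^*B$ is an isomorphism.

Let $\mathcal H^t_l$ be the local system on $M_l$ given by the degree $t$ cohomology of the fibres of $M'_l\to M_l$. It is a finite-dimensional representation of the finite $p$-group $\pi_1M_l$, so it has a finite filtration with trivial quotients. By the five lemma,
$$\operatorname*{colim}_{m\ge l}H^*(M_m;\mathcal H^t_l)\longrightarrow\operatorname*{colim}_{m\ge l}H^*(B_m;\mathcal H^t_l)$$
is an isomorphism.

Now take the colimit over $l$. We find that the colimits of the Serre spectral sequences of the two vertical fibrations agree from $E_2$ on. Hence
$$\operatorname{colim}H^*M'_m\cong H^*W\otimes N.$$
Restriction to a union of components is surjective in cohomology, so $\Phi$ is surjective.

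*Step 3: conclusion.* By exactness, $TR\subset TH$ is the image of $Ti^*$. Step 2 therefore gives $\Psi(TR)=R\otimes N$. Taking kernels of the augmentations gives
$$\Psi(T(R^+))=R^+\otimes N+R\otimes N^+.$$
Since $L$ is the cokernel of the multiplication $R^+\otimes H\to H$, (F2) yields
$$TL\cong (H\otimes N)/(R^+H\otimes N+H\otimes N^+)\cong L.$$
As $L$ is finite-dimensional in each degree, $\overline TL=0$. Thus $L$ is locally finite.

The algebra $L$ is also $\mathcal A$-finitely generated, being a quotient of $H$. So it is finitely generated as an algebra. Every homogeneous $x\in L^+$ is nilpotent, because the powers $x^{p^j}$ lie in the finite-dimensional module $\mathcal Ax$. Hence $L$ is finite-dimensional. ∎

### 3.2. A freeness lemma

By a *Hopf module* we mean a non-negatively graded right $R$-module $M$ with a graded right $H$-comodule structure $\rho\colon M\to M\otimes H$ such that
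$$\rho(xr)=\rho(x)\Delta(r)\qquad(x\in M,\ r\in R).$$
For example, $H$ is a Hopf module. The following is a variant of the Milnor–Moore freeness theorem [MM, Theorem 4.4]. It does not require $R$ to be a Hopf subalgebra.

**Lemma 3.2.** *Every Hopf module is free over $R$.*

*Proof.* Let $\pi\colon M\to\overline M=M/MR^+$ be the projection, and choose a graded linear section $s$. The map
$$\alpha\colon\overline M\otimes R\to M,\qquad \bar x\otimes r\mapsto s(\bar x)r$$
is surjective by induction on degree.

Put $\gamma=(\pi\otimes1)\rho\colon M\to\overline M\otimes H$. Since $\Delta(r)\in1\otimes r+R^+\otimes H$, we have $\gamma(xr)=\gamma(x)(1\otimes r)$. Also $\rho(x)\in x\otimes1+M\otimes H^+$. So for homogeneous $\bar x$,
$$\gamma\alpha(\bar x\otimes r)\in\bar x\otimes r+\overline M^{<|\bar x|}\otimes H.$$
Looking at the terms of highest $\overline M$-degree shows that $\gamma\alpha$ is injective. So $\alpha$ is an isomorphism. ∎

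**Lemma 3.3.** *The map $QR\to QH$ has finite-dimensional kernel and cokernel.*

*Proof.* Put $\mathfrak m=H^+$ and $J=R^+H$. Since $H$ is free over $R$, we have $J\cong R^+\otimes_RH$, and therefore
$$J/J\mathfrak m\cong R^+\otimes_Rk=QR.$$
The map in question is thus $J/J\mathfrak m\to\mathfrak m/\mathfrak m^2$. Its cokernel is a quotient of $\mathfrak m/J=L^+$. Its kernel is contained in $\mathfrak m^2/J\mathfrak m$, which is a quotient of $L^+\otimes L^+$. Now apply Proposition 3.1. ∎

### 3.3. The Serre spectral sequence

**Proposition 3.4.** *The ideal $I=\ker(i^*)\subset H^*W$ is finitely generated.*

*Proof.* Since $G$ is connected, the Serre spectral sequence of $W\to B$ has $E_2=H^*B\otimes H$. Let $Z\subset E_2$ be the bigraded subalgebra of permanent cycles, including those which become boundaries. Then $E_\infty$ is a quotient of $Z$, and
$$Z^{*,0}=H^*B,\qquad Z^{0,*}=R.$$

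The action $W\times G\to W$ is a map of fibrations over $B$. The spectral sequence of $W\times G\to B$ is $(E_r\otimes H,\ d_r\otimes1)$, and the induced map on $E_2$ is $1\otimes\Delta$. Consequently
$$(1\otimes\Delta)(Z)\subset Z\otimes H.$$

So for each $s$ the quotient $E_2^{s,*}/Z^{s,*}$ is a Hopf module. It is free over $R$ by Lemma 3.2, so $Z^{s,*}$ is a direct summand of the $R$-module $E_2^{s,*}$. Hence the map of $H^*B$-modules
$$Z^{>0,*}\otimes_Rk\longrightarrow E_2\otimes_Rk=H^*B\otimes L$$
is injective.

By Proposition 3.1, the target is a finitely generated module over the Noetherian ring $H^*B$. So the source is finitely generated too. By the graded Nakayama lemma, $Z^{>0,*}$ is finitely generated over $H^*B\otimes R$.

It follows that $E_\infty^{>0,*}$ is a finitely generated ideal of $E_\infty$. This ideal is the associated graded of $I$ for the Serre filtration. The filtration is finite in each degree, so lifts of a finite set of bihomogeneous generators generate $I$. ∎

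*Proof of Theorem A.* There is an exact sequence
$$I/(I\cdot\widetilde H^*W)\longrightarrow QH^*W\longrightarrow QR\longrightarrow0.$$
Its first term is finite-dimensional by Proposition 3.4. With Lemma 3.3, this shows that $QH^*W\to QH$ has finite-dimensional kernel and cokernel. Its image is finitely generated over $\mathcal A$ by (F1). Hence so is $QH^*W$. ∎

## 4. Proof of Theorem B

### 4.1. An example with nontrivial fundamental group

Let $x\in H^1K_1$ and $y\in H^2K_2$ be the fundamental classes, and let $Y$ be the homotopy fibre of
$$xy\colon K_1\times K_2\to K_3.$$

**Proposition 4.1.** *The algebra $H^*Y$ is not $\mathcal A$-finitely generated.*

*Proof.* The universal cover $\widetilde Y$ is the fibre of $Y\to K_1$, and is equivalent to $K_2\times K_2$. Let $\sigma$ be the generator of the deck group $\mathbb Z/p$ dual to $x$.

In the spectral sequence of $\widetilde Y\to Y\to K_1$, the product $xy$ is represented in $E_2^{1,2}=H^1(\mathbb Z/p;H^2\widetilde Y)$ by the cocycle $\sigma\mapsto y$. No differential hits column $1$, and $xy=0$ in $H^*Y$. So this cocycle is a coboundary. Thus $H^2\widetilde Y$ has a basis $y,z$ with
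$$\sigma y=y,\qquad \sigma z=z+y.$$

By the calculations of Serre and Cartan, $H^*\widetilde Y$ is free graded-commutative on classes $\theta y,\theta z$, where $\theta$ runs through a set of Steenrod operations. Infinitely many of these operations, say $\theta_1,\theta_2,\dots$, give polynomial generators. Put $y_j=\theta_jy$ and $z_j=\theta_jz$.

Every element of $U=\mathcal Ay+\mathcal Az$ is a linear combination of the free generators and their iterated $p$-th powers. Let $U_{\le d}$ be the span of all products of at most $d$ elements of $U$. These subspaces exhaust $H^*\widetilde Y$, and they are $\mathcal A$-stable by the Cartan formula.

Suppose that $H^*Y$ is $\mathcal A$-finitely generated, and let $S$ be its image in $H^*\widetilde Y$. Then there is $d\ge1$ such that $S$ is generated as an algebra by $\sigma$-invariant elements of positive degree in $U_{\le d}$.

Choose $m>(p-1)d$. Sending all other generators to zero defines a $\sigma$-equivariant algebra map
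$$\pi\colon H^*\widetilde Y\to\Lambda=\bigotimes_{j=1}^m k[y_j,z_j]/(y_j,z_j)^2.$$
Grade $\Lambda$ by word length. Then $\pi(U_{\le d})$ lies in word length at most $d$. Let $\mathfrak a=(y_1,\dots,y_m)\subset\Lambda$.

We claim that every invariant $f\in\Lambda$ with zero constant term lies in $\mathfrak a$. For $I\subset\{1,\dots,m\}$, put $z_I=\prod_{j\in I}z_j$, and define $y_I$ similarly. Write $f\equiv\sum_I c_Iz_I$ modulo $\mathfrak a$. Since $(\sigma-1)\mathfrak a\subset\mathfrak a^2$,
$$0=(\sigma-1)f\equiv\sum_Ic_I\sum_{j\in I}y_jz_{I\setminus\{j\}}\pmod{\mathfrak a^2}.$$
The monomials on the right are linearly independent modulo $\mathfrak a^2$. So $c_I=0$ for all nonempty $I$, which proves the claim.

A product of at least $p$ of the generators of $\pi(S)$ therefore lies in $\mathfrak a^p$. A product of fewer has word length at most $(p-1)d<m$. Hence every element of $\pi(S)$ that is homogeneous of word length $m$ lies in $\mathfrak a^p$.

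On the other hand, the transfer shows that $S$ contains $\sum_{c=0}^{p-1}\sigma^c(z_1\cdots z_m)$. Its image in $\Lambda$ is homogeneous of word length $m$. The sum $\sum_{c\in k}c^e$ is $0$ for $0\le e<p-1$ and $-1$ for $e=p-1$. So this image is
$$\sum_{c\in k}\prod_{j=1}^m(z_j+cy_j)\equiv-\sum_{|I|=p-1}y_I\,z_{\{1,\dots,m\}\setminus I}\not\equiv0\pmod{\mathfrak a^p}.$$
This is a contradiction. ∎

**Remark.** The fibration $\widetilde Y\to Y\to K_1$ shows that Theorem A does not extend to non-principal fibrations. Moreover, $Y$ is $p$-complete and $H^*\Omega Y$ is Noetherian. So the finite generation theorem for classifying spaces of $p$-Noetherian groups, as stated in the arXiv version of [CCS3], needs an extra hypothesis for disconnected groups. It holds whenever the structure fibration used there is principal, in particular for connected groups, and is then a case of Theorem A.

### 4.2. A retract of the mapping space

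**Proposition 4.2.** *For odd $n\ge3$, the space $Y$ is a homotopy retract of a union of components of $\operatorname{map}(C,X_n)$.*

*Proof.* Write $n=2r+1$. The algebra $H^*C$ has basis $e_{2j}=u^j$, $e_{2j+1}=au^j$, where $|a|=1$ and $u=\beta a$. We have $a^2=0$ for odd $p$ and $a^2=u$ for $p=2$.

Expanding the evaluation class as $\sum_j\xi_{q-j}\otimes e_j$, with $|\xi_l|=l$, identifies $\operatorname{map}(C,K_q)$ with $\prod_{l=0}^qK_l$. The component of the constant maps is given by $\xi_0=0$.

Let $M$ be the component of the constant maps in $\operatorname{map}(C,K_n\times K_n)$, with evaluation classes $\xi,\eta\in H^n(M\times C)$. Define $\kappa_l\in H^lM$ by
$$\xi\cdot\beta\eta=\sum_j\kappa_{2n+1-j}\otimes e_j.$$
The part $X'$ of $\operatorname{map}(C,X_n)$ lying over $M$ is a union of components. It is the homotopy fibre of $(\kappa_l)\colon M\to\prod_{l=0}^{2n+1}K_l$.

Modulo terms involving $e_j$ with $j<2r$, we have
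$$\xi\equiv\xi_1\otimes u^r,\qquad\beta\eta\equiv(\beta\eta_1+\eta_2)\otimes u^r.$$
Hence $\kappa_3=\xi_1(\beta\eta_1+\eta_2)$. The homotopy fibre $X''$ of $\kappa_3$ is therefore the pullback of $Y\to K_1\times K_2$ along
$$g=(\xi_1,\ \beta\eta_1+\eta_2)\colon M\to K_1\times K_2.$$
In turn, $X'$ is the homotopy fibre of $(\kappa_l)_{l\ne3}$ on $X''$. We construct a homotopy section of the composite $X'\to X''\to Y$.

Define $s\colon K_1\times K_2\to M$ by
$$s^*\xi=x\otimes u^r-\beta x\otimes au^{r-1},\qquad s^*\eta=y\otimes au^{r-1}.$$
Then $gs\simeq\mathrm{id}$, so $s$ induces a homotopy section $Y\to X''$. Using $s^*\beta\eta=y\otimes u^r+\beta y\otimes au^{r-1}$, we compute
$$s^*(\xi\cdot\beta\eta)=xy\otimes u^{2r}-\beta(xy)\otimes au^{2r-1}+\beta x\,\beta y\otimes a^2u^{2r-2}.$$
The last term is zero for odd $p$. For $p=2$ we have $\beta x=x^2$, so
$$\beta x\,\beta y=x\,\beta(xy)+x^2\cdot xy.$$
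Since $xy=0$ in $H^*Y$, every $\kappa_l$ pulls back to zero on $Y$. The section $Y\to X''$ therefore lifts to $X'$. ∎

*Proof of Theorem B.* Suppose that $H^*X_n$ is $\mathcal A$-finitely generated. Then some map from $X_n$ to a finite product $\Pi$ of spaces $K_q$ is surjective in cohomology. By (F2) and (F3), the map
$$H^*\operatorname{map}(C,\Pi)\to H^*\operatorname{map}(C,X_n)$$
is surjective as well.

The space $\operatorname{map}(C,\Pi)$ is again a finite product of spaces $K_q$, so its cohomology is $\mathcal A$-finitely generated. By Proposition 4.2, $H^*Y$ is a quotient of this unstable algebra. This contradicts Proposition 4.1. ∎

## 5. Proof of Theorem C

### 5.1. Presheaves

A *presheaf* is a contravariant functor from finite-dimensional $k$-vector spaces to sets. For an unstable algebra $K$, let $\mathfrak gK(V)$ be the set of unstable algebra maps $K\to H^*BV$. A presheaf of $k$-vector spaces is *finite* if it has a finite composition series. We use four further results.

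**(F6)** If $X$ is connected and nilpotent, with $H^*X$ finite-dimensional in each degree, then $[BV,X]\to\mathfrak gH^*X(V)$ is surjective. This follows from Lannes' bijection $[BV,X^\wedge_p]\cong\mathfrak gH^*X(V)$ [L] and Miller's equivalence $\operatorname{map}_*(BV,X)\simeq\operatorname{map}_*(BV,X^\wedge_p)$ [Mi, Theorem 1.5].

**(F7)** An inclusion $S\subset K$ of unstable algebras induces a surjection $\mathfrak gK\to\mathfrak gS$. If this map is bijective, then every homogeneous $x\in K$ has a power $x^{p^j}$ in $S$ [HLS, Part II].

**(F8)** A presheaf $\mathcal P$ of vector spaces is finite if and only if $\dim\mathcal P(k^d)$ is bounded by a polynomial in $d$ [K, Theorem 4.14].

**(F9)** If $\mathcal P$ is finite, every descending chain of set-valued subpresheaves of $\mathcal P$ stabilizes. This is the restriction theorem for polynomial representations of [BDR], in its Noetherian form.

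The last two results are stated in the sources for covariant functors. Duality of vector spaces gives the versions above.

Call a presheaf *tame* if it is a quotient of a set-valued subpresheaf of a finite presheaf of vector spaces. By (F9), tame presheaves satisfy the descending chain condition on subpresheaves. They are clearly closed under quotients and finite products. They are closed under finite disjoint unions, because $\mathcal P\sqcup\mathcal P'$ embeds in $\mathcal P\oplus\mathcal P'\oplus k$.

### 5.2. Polynomial cochains

Take the nerve of $V$ as a model for $BV$. Let $\mathcal C^m(V)$ be the space of normalized cochains $V^m\to k$. Let $\mathcal C^m_D(V)$ be the subspace of cochains given by polynomials of degree at most $D$. Each $\mathcal C^m_D$ is finite by (F8), and $\mathcal C^m=\bigcup_D\mathcal C^m_D$.

**Lemma 5.1.** *Given $m\ge1$ and $D$, there is $D'$ with the following property. For every $V$, each $c\in\mathcal C^m(V)$ with $\delta c\in\mathcal C^{m+1}_D(V)$ differs by a coboundary from an element of $\mathcal C^m_{D'}(V)$.*

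*Proof.* Consider
$$\mathcal P(V)=\{c\in\mathcal C^m(V):\delta c\in\mathcal C^{m+1}_D(V)\}\big/\delta\mathcal C^{m-1}(V).$$
Its dimension is at most $\dim H^mBV+\dim\mathcal C^{m+1}_D(V)$, so $\mathcal P$ is finite by (F8). The classes represented by cochains of degree at most $D'$ form a linear subpresheaf. These subpresheaves increase with $D'$ and exhaust $\mathcal P$. Since $\mathcal P$ has finite length, one of them equals $\mathcal P$. ∎

**Proposition 5.2.** *If $Y$ is $p$-finite, the presheaf $V\mapsto[BV,Y]$ is tame.*

*Proof.* We may assume that $Y$ is connected. It is then nilpotent, and is the top of a finite tower of principal fibrations
$$Y=Y_t\to\cdots\to Y_0=*$$
with fibres $K_{m_j}$, $m_j\ge1$.

We use the standard simplicial model of this tower. A $q$-simplex of $Y_j$ is a $q$-simplex $\tau$ of $Y_{j-1}$ together with a normalized $m_j$-cochain $c$ on $\Delta^q$ satisfying $\delta c=\tau^*\kappa_j$. Here $\kappa_j$ is a fixed normalized cocycle representing the $k$-invariant. The maps in the tower are Kan fibrations. A simplicial map $BV\to Y_t$ is thus a tuple $(c_1,\dots,c_t)$, with $c_j\in\mathcal C^{m_j}(V)$, such that
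$$\delta c_j=(c_1,\dots,c_{j-1})^*\kappa_j.$$

We prove by induction on $t$ that there is a bound, independent of $V$, such that every map $BV\to Y_t$ is homotopic to one whose cochains have degree at most that bound. The case $t=0$ is trivial. By induction and homotopy lifting, we may assume that $c_1,\dots,c_{t-1}$ have degree at most $D$, with $D$ independent of $V$.

Put $m=m_t$. The $(m+1)$-simplices of $Y_{t-1}$ are tuples of cochains on $\Delta^{m+1}$, so they form a subset of a fixed space $k^N$. The function $\kappa_t$ on this subset is the restriction of a polynomial of degree at most $(p-1)N$.

For a simplex $v\in V^{m+1}$ of $BV$, the coordinates of its image in $k^N$ are the values of $c_1,\dots,c_{t-1}$ on faces of $v$. These faces depend linearly on $v$. Hence $\delta c_t$ has degree at most $(p-1)ND$.

By Lemma 5.1, adding a coboundary to $c_t$ makes its degree bounded independently of $V$. This does not change the homotopy class, since it amounts to acting by a null-homotopic map from $BV$ to the structure group $K_m$. The induction is complete.

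So for some $D''$, the simplicial maps whose cochains have degree at most $D''$ form a subpresheaf of $\bigoplus_j\mathcal C^{m_j}_{D''}$ which maps onto $[B(-),Y]$. ∎

### 5.3. Infinite homotopy groups

**Lemma 5.3.** *Let $X$ be a nilpotent Postnikov piece with finitely generated homotopy groups. There are a $p$-finite space $Y$ and a map $Y\to X$ such that $[BV,Y]\to[BV,X]$ is surjective for all $V$.*

*Proof.* The space $X$ is the top of a finite tower of principal fibrations with fibres $K(A,m)$, where $m\ge1$ and $A$ is $\mathbb Z$ or has prime order. We use induction on the length of the tower.

Let $X\to X_0$ be the last fibration, and choose $Y_0\to X_0$ by induction. Every map $BV\to X$ lifts to the homotopy pullback $X\times_{X_0}Y_0$. Treating the components of $Y_0$ separately, we may therefore assume that $X_0$ is connected and $p$-finite. Let $\kappa\in H^{m+1}(X_0;A)$ be the $k$-invariant.

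If $A=\mathbb Z/p$, take $Y=X$. If $A$ has prime order different from $p$, then $\kappa=0$ and $H^m(BV;A)=0$, so take $Y=X_0$.

Suppose that $A=\mathbb Z$. The class $\kappa$ is killed by some $p^s$, so it is the integral Bockstein of a class $\kappa'\in H^m(X_0;\mathbb Z/p^s)$. Let $\kappa''$ be the image of $\kappa'$ under the inclusion $\mathbb Z/p^s\to\mathbb Z/p^{s+1}$, $1\mapsto p$. The integral Bockstein of $\kappa''$ is again $\kappa$. The homotopy fibre $Y$ of $\kappa''$ is $p$-finite, and the Bockstein induces a map $Y\to X$ of principal fibrations over $X_0$.

Suppose that $f\colon BV\to X_0$ lifts to $X$. Then $f^*\kappa'$ is the reduction of a class $w\in H^m(BV;\mathbb Z)$. This group is killed by $p$. So $f^*\kappa''$, which is the reduction of $pw$, vanishes. Thus $f$ lifts to $Y$.

The homotopy classes of lifts of $f$ to $X$ are permuted transitively by $H^m(BV;\mathbb Z)$. The group $H^{m-1}(BV;\mathbb Z/p^{s+1})$ acts compatibly on the lifts to $Y$. It surjects onto $H^m(BV;\mathbb Z)$ by the Bockstein, again because the latter group is killed by $p$. Hence every lift to $X$ comes from a lift to $Y$. ∎

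### 5.4. End of the proof

Put $K=H^*X$. We first show that $\mathfrak gK$ is tame.

In the nilpotent case, $[B(-),X]$ is tame by Proposition 5.2 and Lemma 5.3. So $\mathfrak gK$ is tame by (F6).

Suppose instead that all homotopy groups of $X$ are finite. Let $X'\to X$ be the cover corresponding to a Sylow $p$-subgroup of $\pi_1X$. The transfer shows that $K\to H^*X'$ is injective. Fibrewise $p$-localization of $X'\to B\pi_1X'$ gives a connected $p$-finite space with the same mod $p$ cohomology as $X'$. So $\mathfrak gH^*X'$ is tame by the nilpotent case, and $\mathfrak gK$ is tame by (F7).

Now let $S_d\subset K$ be the unstable subalgebra generated by the classes of degree at most $d$. It is $\mathcal A$-finitely generated, since $K$ is finite-dimensional in each degree. Define
$$\mathcal E_d(V)=\{(\phi,\psi)\in\mathfrak gK(V)^2:\ \phi|_{S_d}=\psi|_{S_d}\}.$$
These form a descending chain of subpresheaves of the tame presheaf $\mathfrak gK\times\mathfrak gK$, and their intersection is the diagonal. The chain stabilizes, so some $\mathcal E_d$ equals the diagonal. For this $d$, the map $\mathfrak gK\to\mathfrak gS_d$ is injective. By (F7), $S=S_d$ has the required property.

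Finally, let $X$ be nilpotent. For each $r$, consider the pairs in $[BV,X]^2$ that agree on all subgroups of $V$ of rank at most $r$. Linear maps do not increase rank, so these pairs form a subpresheaf of the tame presheaf $[B(-),X]^2$. As $r$ grows, these subpresheaves descend, and their intersection is the diagonal. Hence one of them equals the diagonal, which is the last assertion of Theorem C. ∎
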